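# Equality of the edge and bulk exponents at the integer quantum Hall transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integer quantum Hall transition can be studied in the bulk or through the edge states of a strip. Simulations give compatible exponents for the two geometries but slightly different critical energies. For the disordered tight-binding model used in these simulations, we prove that the smallest Lyapunov exponent of an open strip of width $L$ is controlled by the bulk Green function at distance $L$. A lower bound holds at every energy, and an upper bound holds on every Hall plateau. Both are uniform up to the critical energy, and neither uses a scaling hypothesis. It follows that the extended edge phase ends exactly at the bulk mobility edge and that its finite-size exponent equals the bulk exponent. At the critical energy, the localization length of the strip is at most polynomial in its width.

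## 1 Introduction

Disorder turns the Landau levels of a two-dimensional electron gas into Landau bands (LBs). The Hall conductance changes at critical energies $E_\mathrm c$, where the localization length is expected to diverge as $\xi\sim|E-E_\mathrm c|^{-\nu}$. Simulations of this integer quantum Hall (IQH) transition give $\nu\approx2.6$ [2,3], although marginal scaling without a finite $\nu$ has also been proposed [4].

Puschmann, Cain, Schreiber, and Vojta [1] studied the transition of the edge states in strips with open boundaries. They obtained $\nu=2.61(2)$, compatible with their bulk value $2.58(3)$ [2] and close to the network result of Ref. [5]. This estimate relies on a scaling ansatz and takes the bulk critical energy $3.422151(3)$ as input. Their extrapolation of the strip data alone gave $3.42233(1)$ and a smaller $\nu$. On the plateau, a strip localization length $\xi\,\mathrm e^{2L/\xi}$ has been conjectured [6].

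The rigorous results known to us proceed from the bulk to the edge. Assuming bulk localization, they identify the two Hall conductances [7] or establish absolutely continuous edge spectrum [8]. They do not control the limit $\xi\to\infty$, nor do they prevent the edge from staying extended at $E_\mathrm c$. The general lower bounds on the smallest Lyapunov exponent in Refs. [9,10] are exponentially small in the width and cannot decide this question.

Here we prove that the two critical energies and the two exponents are equal, with the edge transition approached from the plateau. The main step goes from the edge to the bulk: if a strip of a single width $L$ conducts over a sufficiently high power of $L$, then the two-dimensional system is localized, with $\xi\le L+2$.

Section 2 defines the model and collects the Green function estimates. Section 3 states and proves the bounds, and Sec. 4 compares them with the simulations.

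## 2 Model

We consider the Hamiltonian $H$ of Ref. [1] on the square lattice. The hopping amplitudes $h_{rr'}$ have unit modulus and describe a uniform flux $\Phi$ per plaquette. The potentials $u_r$ are independent and uniform on $[-W/2,W/2]$. A *layer* is a set of sites $r=(x,y)$ with fixed $x$, and a *row* is one with fixed $y$. Translations and quarter turns preserve the law of $H$ up to a gauge transformation.

We fix $W>0$ and allow any $\Phi$ and any $|E|\le5+W$. The positive constants $c$, $C$, and $L_0$ depend only on $W$, and $L\ge L_0$ throughout. We write $|r|$ for the maximum norm and $G_D=(H_D-E)^{-1}$ for the Green function of a domain $D$ with open boundaries.

### 2.1 Edge and bulk quantities

Let $G^N_{1N}$ be the block of the Green function between the end layers of an $N\times L$ strip. The smallest Lyapunov exponent is

$$\gamma_L=-\lim_{N\to\infty}\frac{\lambda_N}{N},\qquad \lambda_N=\langle\ln\|G^N_{1N}\|\rangle .$$

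The bulk is described by propagation from the center of the box $\Lambda_d=[-d,d]^2$ to its rim,

$$b_d=\max_{|r|=d}\,\langle|G_{\Lambda_d}(r,0)|^{1/8}\rangle .$$

We define $\xi(E)\in[1,\infty]$ as the smallest length for which $b_d\le \mathrm eC_0\,\mathrm e^{-d/\xi}$ for all $d$, with $C_0$ from (G1) below. This is a finite-size length in the spirit of Ref. [11]. Our main theorem involves only $b_L$ and does not depend on this convention.

If $\xi(E)<\infty$, the Fermi projection $P$ decays exponentially. The Hall conductance is then

$$\sigma=2\pi i\,\big\langle\operatorname{Tr}P\big[[\Theta_1,P],[\Theta_2,P]\big]\big\rangle ,\tag{1}$$

where $\Theta_1$ and $\Theta_2$ project onto $x>0$ and $y>0$. It is an integer and is constant on intervals of such energies [12–14].

A *plateau* is a maximal interval on which $\xi<\infty$ and $\sigma\neq0$. For example, the gap next to the lowest LB lies in a plateau as long as the disorder does not close it. This covers the parameters $\Phi=1/10$, $W=0.5$ of Ref. [1].

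### 2.2 Green function estimates

We also allow absorption, $G=K^{-1}$ with $K=H_D-E-i\mathbf a$ and $\mathbf a=\operatorname{diag}(a_r)\ge0$. Then

$$\operatorname{Im}G=G^\dagger\mathbf aG=G\mathbf aG^\dagger .\tag{2}$$

A site is *regular* if its potential is uniform and independent of all other entries of $K$ and of $\mathbf a$. We use four standard facts.

**(G1) Fractional moments** [15,16]. For regular $r,r'$ and $0<s\le1/2$, we have $\langle|G(r,r')|^s\rangle\le C_0$, even if only $u_r$ and $u_{r'}$ are averaged. Absorption does not affect this bound. Indeed, under a common shift $t$ of the two potentials, their $2\times2$ block of $G$ is $(t+Y)^{-1}$ with $\operatorname{Im}Y\le0$. Triangularizing $Y$ bounds its norm by $2\sum_k|t+y_k|^{-1}$, where the $y_k$ are the eigenvalues.

**(G2) Polynomials.** Let $q$ be affine in each of $k$ regular potentials, and let $\|q\|$ be its largest coefficient in modulus. Then $\langle|q|^{-1/2}\rangle\le C^k\|q\|^{-1/2}$. This is elementary for $k=1$ and follows by induction.

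**(G3) Resolvent identities.** For $r\in D'\subset D$,

$$G_D(r',r)=G_{D'}(r',r)-\sum G_D(r',z')\,h_{z'z}\,G_{D'}(z,r).\tag{3}$$

The sum runs over the bonds from $z\in D'$ to $z'\in D\setminus D'$, and the first term is absent if $r'\notin D'$. The transposed identity also holds.

Suppose that a slab $S$ separates $r'$ from $r$, and let $D^-$ consist of $S$ and the side containing $r'$. Two applications of (3) give

$$G_D(r',r)=\sum_{z_1,z_2}G_{D^-}(r',z_2')\,h_{z_2'z_2}\,G_S(z_2,z_1)\,\big[h_{z_1z_1'}G_D(z_1',r)-\delta_{z_1r}\big].\tag{4}$$

Here $z_1$ and $z_2$ run over the entrance and exit faces of $S$, and primes denote their outer neighbors. The site $r$ may lie on the entrance face.

**(G4) Finite-size criterion** (Ref. [16], Lemmas 2.2 and 2.3, with magnetic fields covered in their Sec. 3). Let $D$ be a box, a half-plane, or the plane, and allow a complex energy. Let $\beta(r)$ be the largest of the moments $\langle|G_{\Lambda_d(r)\cap D}(z,r)|^{1/8}\rangle$ with $|z-r|=d$. For $|r'-r|>d+1$,

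$$\langle|G_D(r',r)|^{1/8}\rangle\le Cd^3\beta(r)\max_{|r''-r|\le d+2}\langle|G_D(r',r'')|^{1/8}\rangle .\tag{5}$$

Iteration shows that

$$b_d\le d^{-4}\ \text{ for one } d\ge L_0\quad\Longrightarrow\quad \xi\le d+2 .\tag{6}$$

By (G1) and the resolvent identity, the box moments are continuous in the complex energy. Hence $\{\xi<\infty\}$ is open, $\xi$ is locally bounded there, and $\xi$ diverges at the ends of a plateau.

If $\beta(r)\le d^{-4}$ for all $r$ at a real energy $E$, then (5) gives exponential decay at $E+i\eta$ for small $|\eta|$. The Combes–Thomas bound gives it for all other $\eta$. By Ref. [13], the averaged kernel $\langle|P_D(r,r')|\rangle$ of the Fermi projection then decays exponentially.

The next lemma relates finite and infinite strips. Extracting a single path from a cofactor is an idea also found in Refs. [9,10].

**Lemma 1.** *We have $\|G^N_{1N}\|\ge\mathrm e^{-CN}$, $0\le\gamma_L\le C$, and*

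$$-\gamma_L(N+1)-C\ln L\le\lambda_N\le-\gamma_LN+CL\ln L .$$

*Proof.* Solving the Schrödinger equation layer by layer increases the norm by at most a constant factor per step. This gives the first claim.

Join two strips through one extra layer. By (3), the end-to-end block is the product of their two blocks and the diagonal block of the extra layer, up to hopping matrices. Thus (G1) gives $\lambda_{N+N'+1}\le\lambda_N+\lambda_{N'}+C\ln L$. Subadditivity yields the existence of $\gamma_L$ and the lower bound on $\lambda_N$. The bounds on $\gamma_L$ follow from $-CN\le\lambda_N\le C\ln L$.

Next, join the strips through three layers. Choose entries $G_1(\alpha,r)$ and $G_2(r',\beta)$ of maximal modulus in their end-to-end blocks. Connect $r$ to $r'$ by the path that moves vertically only in the middle layer.

By Cramer's rule, $G(\alpha,\beta)=q/\det Y$. Here $Y$ is the Schur complement on the $3L$ new sites, and $q$ is affine in each of their potentials. The coefficient of the product of all potentials off the path is obtained by deleting those sites, so its modulus is $|G_1(\alpha,r)G_2(r',\beta)|$. By (G2) and Jensen's inequality, $\langle\ln|q|\rangle$ is at least the logarithm of this modulus minus $CL$. By (G1), $\langle\ln|\det Y|\rangle\le CL\ln L$. Therefore $\lambda_{N+N'+3}\ge\lambda_N+\lambda_{N'}-CL\ln L$, and superadditivity gives the upper bound. ∎

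*Resampling* a regular site $s$ replaces $u_s$ by an independent copy $u_s+\Delta_s$. The new Green function is

$$G^{(s)}=G-\kappa_s\,G(\cdot,s)G(s,\cdot),\qquad \kappa_s=\frac{\Delta_s}{1+\Delta_sG(s,s)}=\Delta_s\big[1-\Delta_sG^{(s)}(s,s)\big].\tag{7}$$

**Lemma 2.** *Let $s,s'$ be nearest neighbors, and let all sites within distance two of $s$ be regular. For any fixed column or row $\psi$ of $G$,*

$$\operatorname{Prob}\big(|\psi(s')|<\varepsilon|\psi(s)|\big)\le C\varepsilon^c .$$

*Proof.* Let $S$ consist of $s$ and its neighbors. On $S$, $G$ is the inverse of a Schur complement whose row and column $s$ agree with those of $K$. Write $G(s',s)$ as a cofactor divided by the determinant.

The cofactor is affine in each potential on $S\setminus\{s,s'\}$, and the coefficient of their product has modulus one. The determinant is bounded by a fixed polynomial in the entries of $G_{D\setminus S}$ next to $S$. Hence (G1) and (G2) give $\operatorname{Prob}(|G(s',s)|<\varepsilon)\le C\varepsilon^c$.

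For a column, put $\rho=\psi(s')/\psi(s)$. By (7), resampling $s$ changes $\rho$ into

$$\rho'=\rho\,[1+\Delta_sG(s,s)]-\Delta_sG(s',s).$$

If $|\rho|,|\rho'|<\varepsilon$, then $|\Delta_sG(s',s)|\le\varepsilon\,(2+W|G(s,s)|)$, which has probability at most $C\varepsilon^c$. Since $\rho$ and $\rho'$ are conditionally independent and identically distributed, this also bounds $\operatorname{Prob}(|\rho|<\varepsilon)^2$. Rows follow by transposition. ∎

### 2.3 Generating absorption from the disorder

Averaging over a Cauchy variable produces absorption [17]. Cauchy averages and support-preserving shifts of uniform potentials are also used in the zero-field localization argument of Ref. [18]. We need the following version.

Let the $v_r$ be independent and uniform on $[-W/2,W/2]$, and set

$$u_r=v_r+t\,f(v_r),\qquad f(v)=W/2-|v| ,\tag{8}$$

with a common $t$ on $k$ sites. For $|t|\le1/2$, this map is a bijection of the interval with slopes $1\pm t$. The $\chi^2$ distance from the uniform law is therefore at most $4t^2$ per site. The product formula for $\chi^2$ bounds the total variation distance from the original disorder by

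$$2|t|\sqrt k ,\tag{9}$$

and this bound is trivially true for $|t|>1/2$.

The value $t=-i\eta$ corresponds to absorption $a_r=\eta f(v_r)$. Let $t$ be Cauchy distributed with width $\eta$. Let $Y(t)$ be a rational matrix function that is bounded at infinity and has no poles for $\operatorname{Im}t<0$. The Poisson–Jensen formula gives

$$\ln\|Y(-i\eta)\|\le\langle\ln\|Y(t)\|\rangle_t .\tag{10}$$

If $Y$ is bounded in the lower half-plane, then also $Y(-i\eta)=\langle Y(t)\rangle_t$.

**Lemma 3.** *Let $r,r'$ be separated by $k$ layers, with $k$ large. Suppose that each layer has at most $5L$ sites and absorption $\eta f(v)$, with $\eta\le1$. Outside an event of probability $\mathrm e^{-ck}$ that depends only on these layers,*

$$|G(r,r')|^2,\ |G(r',r)|^2\le(a_ra_{r'})^{-1}\,\mathrm e^{-c\eta k/L}.$$

*Proof.* Call two adjacent layers a good pair if $f\ge W/(40L)$ on both. This has probability at least $1/2$. Outside an event of probability $\mathrm e^{-ck}$, there are at least $k/8$ disjoint good pairs.

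Let $\psi=G(\cdot,r)$, and let $I_x$ be the sum of $a|\psi|^2$ beyond layer $x$. It equals the current leaving that layer, so $I_x\le\|\psi_x\|\|\psi_{x+1}\|$. For a good pair, with $a_0=\eta W/(40L)$,

$$I_{x-1}-I_{x+1}\ge a_0\big(\|\psi_x\|^2+\|\psi_{x+1}\|^2\big)\ge2a_0I_{x+1}.$$

By (2), the total absorption is at most $1/a_r$. Hence $a_{r'}|\psi(r')|^2\le a_r^{-1}(1+2a_0)^{-k/8}$. The same argument applies to $G^\dagger$. ∎

## 3 Bounds and analysis

**Theorem.** *There are $p$ and $L_0$, depending only on $W$, such that the following holds for all $L\ge L_0$.*

*(a) At every energy, $\ \gamma_L\ge(b_L/L)^p$.*

*(b) On every plateau, $\ \gamma_L\le L\,b_L^{1/p}$.*

We first derive the consequences for the transition and then prove the two bounds.

### 3.1 Critical energy and critical exponent

Fix any $\theta\ge5p$. We regard a strip as extended if $\gamma_L\le L^{-\theta}$. The *edge length* $L_*(E)$ is the smallest width $L\ge L_0$ for which this holds.

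**Corollary.** *Let $E_\mathrm c$ be the upper end of a plateau, and let $E_0$ lie in that plateau. The analogous statements hold at the lower end.*

1. *At $E_\mathrm c$, and at every other energy with $\xi=\infty$, we have $\gamma_L>L^{-5p}$ for all $L\ge L_0$.*
2. *Throughout the plateau,*
$$\xi-2\le L_*\le C_\theta\,\xi\ln(1+\xi).$$
*In particular, $\ln L_*/\ln\xi\to1$ as $E\to E_\mathrm c$, whatever the law of divergence.*
3. *The finite-width transition energies $E_L=\inf\{E\ge E_0:\gamma_L(E)>L^{-\theta}\}$ converge to $E_\mathrm c$. If $\xi=(E_\mathrm c-E)^{-\nu+o(1)}$, then*
$$E_\mathrm c-E_L=L^{-1/\nu+o(1)} .$$

*Proof.* If $\gamma_L\le L^{-5p}$, part (a) gives $b_L\le L^{-4}$, and (6) gives $\xi\le L+2$. On the plateau, part (b) gives

$$\gamma_L\le CL\,\mathrm e^{-L/(p\xi)},\tag{11}$$

which is below $L^{-\theta}$ for all $L\ge C_\theta\xi\ln(1+\xi)$. This proves the first two statements.

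Thus the set defining $E_L$ contains every $E\ge E_0$ with $\xi>L+2$. For large $L$, it contains no energy of the plateau with $\xi\le c_\theta L/\ln L$. Since $\xi$ is bounded on compact subsets of the plateau, the third statement follows. ∎

### 3.2 From the edge to the bulk

To prove (a), we show that there are constants $p_0,p_1$ such that, for integers $n\ge L^{p_0}$,

$$\gamma_L\le n^{-p_1}\quad\Longrightarrow\quad b_L\le n^{-1/50}.\tag{12}$$

This suffices. If $\gamma_L\ge(2L^{p_0})^{-p_1}$, then (a) holds for large $p$ because $b_L\le C_0$. Otherwise, take $n=\lfloor\gamma_L^{-1/p_1}\rfloor$, or let $n\to\infty$ if $\gamma_L=0$. Then (12) gives $\gamma_L\ge(b_L/L)^{50p_1}$.

The idea is that a long conducting strip carries two opposite currents that hardly communicate. In a planar system, they block all but a few of the channels running from one wall to the other. A bulk that is not localized would supply many such channels.

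We take $p_0$ so large that each fixed power of $L$ below is dominated by the small powers of $n$ that occur. Set

$$\delta=n^{-q},\qquad J=\lceil10L/\delta\rceil,\qquad \ell=J^{48},\qquad N=J\ell+2 .$$

The large constant $q$ is fixed in Step 6, and exponents written $n^C$ do not depend on it. Finally, we choose $p_1$ so that $N+1\le n^{p_1}$. The hypothesis of (12) then gives $\gamma_L(N+1)\le1$.

**Step 1: The strip transmits.** Put absorption $1$ on layers $1$ and $N$, and let $X$ be the block of $G$ in layer $1$. By (2),

$$g(X):=\frac L4-\Big\|X-\frac i2\Big\|_{\rm HS}^2=\sum_{\alpha,r}a_r|G(r,\alpha)|^2=\sum_{\alpha,r}a_r|G(\alpha,r)|^2 ,\tag{13}$$

where $\alpha$ runs over layer $1$ and $r$ over all other layers. This identity remains valid with further absorption in the interior. The matrix $K$ is always invertible, since a null vector would vanish on layer $1$ and hence everywhere. In particular, $X$ stays in a Hilbert–Schmidt ball of radius $\sqrt L/2$.

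Removing the absorption on an end layer multiplies the end-to-end block by $1-iG'$, where $G'$ is the diagonal block of that layer after the removal. By (G1) and Lemma 1, $\langle\ln g\rangle\ge-C\ln L$. Since $g\le L/4$, Markov's inequality gives

$$\operatorname{Prob}(g\ge4/n)\ge1/2 .$$

**Step 2: The reflection is insensitive to some window.** Divide the interior into $J$ blocks of $\ell$ layers. Use the potentials (8), with independent Cauchy variables $t_1,\dots,t_J$ of width $\eta_1=\ell^{-2/3}$, one for each block. By (9), the total variation error is at most

$$CJ\big(\eta_1\sqrt{\ell L}\big)^{1/2}\le J^{-2}.$$

This remains true if we add a second, independent set of variables $v_r$ in one block, with the same $t_j$.

Let $X_j$ be the average of $X$ over $t_{j+1},\dots,t_J$. It is the matrix $X$ of the system in which these variables equal $-i\eta_1$. The $X_j$ form a martingale, so some $1\le j\le J$ satisfies

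$$\langle\|X_j-X_{j-1}\|_{\rm HS}^2\rangle\le L/(4J).$$

Let the *window* $\Omega$ consist of $n$ consecutive layers in the third quarter of block $j$. A prime will denote resampling all $v_r$ in $\Omega$.

In the system defining $X_{j-1}$, the first half of block $j$ absorbs. With probability at least $1-1/\ell$, Lemma 3 applies to it and $f\ge\ell^{-2}$ on $\Omega$ in both samples. The entries of $G$ between layer $1$ and $\Omega$ are then at most $\ell^{2}\exp(-c\ell^{1/3}/L)$. The resolvent identity gives $\langle\|X_{j-1}-X'_{j-1}\|_{\rm HS}^2\rangle\le L/J$, and therefore

$$\langle\|X_j-X'_j\|^2_{\rm HS}\rangle\le4.5\,L/J .$$

The function $g$ is concave and nonnegative. Hence $g(X_j)\ge1/n$ whenever the conditional probability of $g(X_J)\ge4/n$ is at least $1/4$. By Step 1, this happens with probability at least $0.32$.

We now restore the original uniform disorder in blocks $1,\dots,j$, at a total variation cost of $J^{-2}$. The later blocks remain absorbing. In the resulting system, which we use in Steps 3 and 4,

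$$\operatorname{Prob}(g\ge1/n)\ge0.3,\qquad \langle\|X-X'\|^2_{\rm HS}\rangle\le\delta .\tag{14}$$

**Step 3: There are two decoupled crossings.** Resampling one site of $\Omega$ produces no more variance than resampling all of $\Omega$. By (G1), Lemma 2, (14), and a union bound, the following properties hold together with probability at least $0.95$.

- All entries of $G$ and of the $G^{(s)}$, $s\in\Omega$, between sites of layer $1$, $\Omega$, and the two layers adjacent to $\Omega$ are at most $n^C$. Also $|\Delta_s|\ge n^{-C}$. By (7), $n^{-C}\le|\kappa_s|\le n^C$.
- For $\alpha$ in layer $1$, the modulus of $G(\cdot,\alpha)$ changes by at most a factor $n^C$ across each bond of $\Omega$. The same holds for $G(\alpha,\cdot)$.
- Resampling any site of $\Omega$ changes $X$ by at most $\delta^{1/3}$. This also holds after any other single site of $\Omega$ has been resampled.

With probability at least $1/4$, we have in addition $g\ge1/n$. We work on this event.

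By (13), some column $\psi=G(\cdot,\alpha)$ carries a current of at least $1/(nL)$ through $\Omega$. Call a site large if $|\psi|\ge\tau$, and suppose that no path of large sites crosses $\Omega$ from left to right. Consider everything to the left of $\Omega$, together with the sites joined to its first layer by large sites. Every bond leaving this set ends at a site with $|\psi|<\tau$, so the current is at most $4nL\,\tau\,n^C$.

Thus there is a crossing path $\pi_1$ on which $|\psi|\ge n^{-C}$. The second expression in (13) similarly gives a site $\beta$ in layer $1$ and a crossing path $\pi_2$ on which $|G(\beta,\cdot)|\ge n^{-C}$. For a suitable $C$, the sets

$$\mathcal A=\{s\in\Omega:|G(s,\alpha)|\ge n^{-C}\},\qquad \mathcal B=\{r\in\Omega:|G(\beta,r)|\ge n^{-C}\}$$

contain $\pi_1$ and $\pi_2$, respectively, together with their neighbors in $\Omega$.

Write $\epsilon$ for any quantity of the form $n^C\delta^{1/3}$. By (7) and the third property,

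$$|G(\beta,r)G(r,\alpha)|\le\epsilon,\qquad |G^{(s)}(\beta,r)G^{(s)}(r,\alpha)|\le\epsilon\qquad(r\ne s\in\Omega).$$

For large $q$, the sets $\mathcal A$ and $\mathcal B$ are therefore disjoint.

Let $r\in\mathcal B$ and $s\in\mathcal A$. Then $|G(r,\alpha)|\le\epsilon$ and $|G(\beta,s)|\le\epsilon$. Equation (7) shows that $|G^{(s)}(\beta,r)|\ge n^{-C}/2$, and so $|G^{(s)}(r,\alpha)|\le\epsilon$. Since

$$G(r,\alpha)-G^{(s)}(r,\alpha)=\kappa_s\,G(r,s)\,G(s,\alpha),$$

we conclude that

$$|G(r,s)|\le\epsilon\qquad(r\in\mathcal B,\ s\in\mathcal A).\tag{15}$$

**Step 4: Few channels connect the walls.** We may assume that each path meets the first layer of $\Omega$ only at its starting point. Suppose that $\pi_1$ starts above $\pi_2$. The other case is obtained by exchanging top and bottom.

Let $D_1\subset\Omega$ consist of the sites that cannot be joined to the bottom row within $\Omega\setminus\pi_1$. Let $D_2\subset\Omega$ consist of those that cannot be joined to the top row within $\Omega\setminus\pi_2$.

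As in planar percolation, every vertical crossing meets every horizontal one. Hence $D_1$ contains the top row and $D_2$ contains the bottom row. The path $\pi_1$ is joined to the top row along the first layer without meeting $\pi_2$. Therefore $\pi_1$ and its neighbors lie outside $D_2$. In particular, $\pi_1$ misses the bottom row, and so does $D_1$.

Let $Q_\mathrm t$ and $Q_\mathrm b$ project onto the top and bottom rows of $\Omega$, and put $T_k=[1_{D_k},K]$. Using $G1_{D_k}-1_{D_k}G=GT_kG$ twice gives

$$Q_\mathrm bGQ_\mathrm t=Q_\mathrm bG\,1_{D_2}T_1\,GQ_\mathrm t-Q_\mathrm bG\,T_2GT_1\,GQ_\mathrm t .\tag{16}$$

Split each $T_k$ into the bonds inside $\Omega$ and the bonds through its two ends. The end part has rank at most $4L$. The inner part of $T_1$ is supported on $\pi_1$ and its neighbors, which lie in $\mathcal A$ and outside $D_2$. The inner part of $T_2$ is supported in $\mathcal B$.

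By (15), the matrix (16) is therefore within $\epsilon$ of a matrix of rank at most $12L$. By (3), replacing $G$ with the Green function $G_\Omega$ of the isolated window changes the rank by at most $2L$.

Let $\tau_1\ge\tau_2\ge\dots$ be the singular values of $\mathcal G=Q_\mathrm bG_\Omega Q_\mathrm t$. They are unchanged if top and bottom are exchanged, because $G_\Omega$ is Hermitian. We have shown that

$$\operatorname{Prob}\big(\tau_{14L+1}(\mathcal G)\le\epsilon\big)\ge1/4 .\tag{17}$$

This statement concerns only an $n\times L$ rectangle with the original disorder.

**Step 5: The bound survives weak absorption.** Use the potentials (8) on $\Omega$, with one Cauchy variable $t$ of width $\eta=10^{-3}(nL)^{-1/2}$. We have $|t|\le\eta$ with probability $1/2$. By (9), the event in (17) then has joint probability at least $0.12$.

Consequently, for a set of $v$ with probability at least $0.06$, two properties hold: the event has conditional probability at least $1/20$, and $f\ge n^{-2}$ on $\Omega$. Fix such a $v$.

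With $F=\operatorname{diag}f(v_r)$, we can write $H_\Omega-E=F^{1/2}(Y+t)F^{1/2}$, where $Y$ is Hermitian and independent of $t$. For real $y$, we have $\langle|t+y|^{-1/2}\rangle_t\le C\eta^{-1/2}$. Summing over the eigenvalues of $Y$ and using Jensen's inequality gives $\langle\ln(1+\|\mathcal G(t)\|)\rangle_t\le C\ln n$.

Put $m=28L$ and apply (10) to the exterior power $\wedge^m\mathcal G(t)$, whose norm is $\tau_1\cdots\tau_m$. On the event (17), half of these factors are at most $\epsilon<1$. Hence

$$m\ln\tau_m\big(\mathcal G(-i\eta)\big)\le Cm\ln n+\frac m{40}\ln\epsilon ,$$

and therefore

$$\operatorname{Prob}\Big(\tau_m\big(\mathcal G(-i\eta)\big)\le n^C\delta^{1/120}\Big)\ge0.06 .\tag{18}$$

**Step 6: The bulk is localized.** Fix $q$ so that $n^C\delta^{1/120}<n^{-20}/2$ in (18). Until the last paragraph of this step, all sites have potential $v_r$ and absorption $\eta f(v_r)$.

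Let $w=\lfloor n^{3/4}\rfloor$. In each of the regions used below, two further properties hold with probability $1-O(n^{-1/2})$. First, $a_r\ge n^{-3}$ everywhere, so all Green functions have norm at most $n^3$. Second, by Lemma 3, entries between sites at least $w/4$ layers apart are at most $\exp(-n^{1/5})$.

Place $\lfloor n/(2w+1)\rfloor$ disjoint cells of size $(2w+1)\times L$ in $\Omega$. Call a cell *open* if its own Green function has an entry of modulus at least $n^{-20}$ from the top row to the bottom row, with both sites within $w/2$ layers of its center. Different cells are independent.

Suppose that a cell is open with probability at least $n^{-1/8}$. With probability at least $0.99$, there are then $m$ open cells. Choose one such entry in each of them. By (3) and the decay bound, the corresponding $m\times m$ submatrix of $\mathcal G(-i\eta)$ is diagonal up to an error $n^C\exp(-n^{1/5})$, and its diagonal consists of the chosen entries up to the same error. Thus $\tau_m\ge n^{-20}/2$ with probability at least $0.98$, contradicting (18). We conclude that

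$$\operatorname{Prob}(\text{a cell is open})<n^{-1/8}.\tag{19}$$

Let $Z$ be the union of $[-w,w]\times[-L-1,L+1]$ and its quarter turn. Take $r=(x,y)$ with $|r|\le L+1$ and $y\le-L$. Apply (4) to $G_Z(r,0)$, with the cell $S=[-w,w]\times[-L+1,0]$ as the slab.

Terms with $z_1$ or $z_2$ more than $w/2$ layers from the center are exponentially small. If $S$ is not open, the remaining terms give $|G_Z(r,0)|\le n^{-12}$. We repeat this for the three rotated slabs. With probability at least $1-5n^{-1/8}$, the bound then holds for all $r$ with $|r|=L$ or $L+1$. Equation (3) gives

$$|G_{\Lambda_L}(r,0)|\le n^{-8}\qquad(|r|=L).$$

Finally, we remove the absorption from $\Lambda_L$. By (G1), the Green function without absorption has norm at most $n^{1/8}$, except with probability $CL^4n^{-1/16}$. In that case the two Green functions differ by at most $2W\eta\,n^{1/4}\le n^{-1/5}$. Hence, in the original model,

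$$\operatorname{Prob}\big(|G_{\Lambda_L}(r,0)|>2n^{-1/5}\big)\le n^{-1/20}.$$

The Cauchy–Schwarz inequality and (G1) now give $b_L\le Cn^{-1/40}\le n^{-1/50}$. This proves (12) and part (a). ∎

### 3.3 From the bulk to the edge

To prove (b), suppose that $\xi<\infty$ and $\gamma:=\gamma_L>Lb_L^{1/p}$. We show that the half-plane $y\ge1$ is localized, including its edge, and deduce that $\sigma=0$. Set

$$M=\lceil(L/\gamma)^3\rceil,\qquad d=4M^2 .$$

Then $b_L\le d^{-p/7}$, $d\ge4L$, and $\gamma M\ge\max(cL^3,M^{2/3})$.

Call a random quantity *negligible* if, for any prescribed $k$, it is below $d^{-k}$ with probability at least $1-d^{-k}$, once $p$ and $L_0$ are large enough. By (G1), a sum of $d^C$ terms is negligible if each term is a negligible factor times at most two Green function entries. By Markov's inequality, the center-to-rim entries of $G_{\Lambda_L}$ are negligible.

**Step 1: Decay along the strip.** By Lemma 1, the variable $-\ln\|G^M_{1M}\|$ is at most $CM$ and has mean at least $\gamma M/2$. It therefore exceeds $\gamma M/4$ with probability at least $c\gamma$. Among $M$ disjoint segments of length $M$, at least one has this property, except with probability $\mathrm e^{-c\gamma M}$.

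Let $R$ be a strip of width $L$ and length $d+1$. There are $M$ such segments between its central layer and either end. Apply (4) to a segment with the above property, using (G1) and a union bound over all segments for the outer factors. It follows that the entries of $G_R$ between the central layer and the ends are negligible.

**Step 2: Decay in the half-plane.** Let $r=(x,y)$ be any site with $y\ge1$. Let $\Lambda$ be the part of $\Lambda_d(r)$ in the half-plane, and let $z\in\Lambda$ satisfy $|z-r|=d$.

If $y>L$, Eq. (3) with $D'=\Lambda_L(r)$ shows that $G_\Lambda(z,r)$ is negligible.

If $y\le L$, apply (3) with $D'=R=[x-d/2,x+d/2]\times[1,L]$. The terms from the two ends of $R$ are negligible by Step 1. Each remaining term contains a factor $G_\Lambda(z,z')$ with $z'$ in row $L+1$. The box $\Lambda_L(z')$ lies in $\Lambda$ and does not contain $z$, so this factor is negligible as in the first case.

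Together with (G1), this gives $\beta(r)\le d^{-4}$ for every $r$. By (G4), the Fermi projection $P_+$ of the half-plane satisfies $\langle|P_+(r,r')|\rangle\le C'\mathrm e^{-\mu|r-r'|}$ for some $C',\mu>0$ and all $r,r'$.

**Step 3: The Hall conductance vanishes.** We use the switch-function argument of Refs. [7,14]. Let $\sigma_k$ be given by (1), with $P_+$ in place of $P$ and with $\Theta_2$ projecting onto $y>k$. Then $\sigma_0=0$, because $\Theta_2$ is the identity on the half-plane.

Changing $k$ by one changes $\Theta_2$ by the projection $\Pi$ onto a row. The decay of $P_+$ makes $[\Theta_1,P_+]\Pi$ trace class. By cyclicity,

$$\operatorname{Tr}P_+\big[[\Theta_1,P_+],[\Pi,P_+]\big]=\operatorname{Tr}\Pi\,[\Theta_1,P_+]\,\Pi=0 ,$$

since the diagonal of $[\Theta_1,P_+]$ vanishes. Thus $\sigma_k=0$ for all $k$.

Translate the system so that the switch stays at $y=0$ and the wall recedes as $k\to\infty$. The energy $E$ is almost surely not an eigenvalue of $H$, so the translated projections converge strongly to $P$. The uniform decay permits dominated convergence in (1). Hence $\sigma=\lim_k\sigma_k=0$, which proves (b). ∎

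## 4 Conclusion

We have bounded the Lyapunov exponent of an open quantum Hall strip by powers of the bulk Green function, for the lattice model and disorder distribution of Ref. [1]. Table 1 compares the results with the simulations.

**Table 1.** Numerical estimates for $\Phi=1/10$, $W=0.5$, and the present results for arbitrary $\Phi$ and $W>0$. Edge quantities are defined in Sec. 3.1 and are taken from the plateau side.

| | Simulations [1,2] | Present work |
|---|---|---|
| Critical energy, edge and bulk | $3.42233(1)$ and $3.422151(3)$ | equal |
| Exponent $\nu$, edge and bulk | $2.61(2)$ and $2.58(3)$ | equal whenever either exists |
| Edge length | described by a scaling ansatz | $\xi-2\le L_*\le C_\theta\,\xi\ln(1+\xi)$ |
| Strip at $E_\mathrm c$ | $L\gamma_L\to0.61(1)$ | $\gamma_L>L^{-5p}$ |

The corollary shows that an open boundary can neither shift the end of the extended phase nor give it a separate exponent. This justifies the use of the bulk critical energy in Ref. [1] and supports the view that the offset found there is a finite-size effect. The relation between $L_*$ and $\xi$ also holds under marginal scaling. In addition, (11) proves that the strip localization length grows at least exponentially in $L/\xi$, as conjectured in Ref. [6], although our constant in the exponent is not sharp.

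Several questions remain open. The argument does not determine the value of $\nu$ or the irrelevant exponent. The power $p$ is large, so the bounds are not a practical substitute for numerical fits, and they do not establish a finite critical amplitude $L\gamma_L$. Our bulk quantity is defined on boxes, whereas Ref. [2] uses cylinders. Finally, on the side of the transition with $\sigma=0$, only part (a) applies, and we do not prove equality of the exponents there.
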